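\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dxdt}{\,{\rm d}x{\rm d}t}

\begin{document}

\title[A short proof of long-time asymptotics]{On a short proof of the long-time asymptotics for viscous hydrodynamic models with damping and nonlocal interactions}
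\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damped compressible Navier--Stokes systems with nonlocal forces describe swarms in which attraction and confinement compete with pressure. Carrillo, Wr\'oblewska-Kami\'nska and Zatorska showed that the weak solutions approach the set of stationary states. We give a short proof for the same potentials and all pressure exponents $m>3/2$, in bounded domains and in the whole space. One explicit test function shows that, at large times, mollifying the density hardly lowers its $L^{m+\theta}$ norm. Higher integrability and strong convergence both follow from this inequality, without Calder\'on--Zygmund theory, compensated compactness or Young measures. We also correct the identification of the limit, and we separate the limits that we obtain at every time from those that we obtain only in the mean over unit time intervals.
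\end{abstract}

\maketitle

\section{Introduction}

A large group of cells or animals can be modelled as a compressible fluid, with a convolution force for long-range interactions and a pressure for short-range repulsion. This note concerns the model studied by Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ},
\begin{equation}\label{sys}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+a\nabla\vr^m
&=\mu\Delta\vu+(\lambda+\mu)\nabla\Div\vu\\
&\quad-\vr\nabla K*\vr-\vr\nabla\Phi-\vr\vu,
\end{split}
\end{equation}
for a density $\vr\ge0$ and a velocity $\vu$. Here $K$ is the interaction potential, $\Phi$ is the confinement, and
\[
\mu>0,\qquad \lambda+\tfrac23\mu\ge0,\qquad a>0,\qquad m>\tfrac32 .
\]
The domain $\Omega$ is $\R^3$, or a bounded smooth domain with $\vu|_{\partial\Omega}=0$. Functions on $\Omega$ are always extended by zero. The initial density and momentum $(\vr_0,\vm_0)$ have mass $M_0=\int_\Omega\vr_0\dx\in(0,\infty)$, and $\vr_0^m$, $\vr_0\Phi$, $|\vm_0|^2/\vr_0$ are integrable.

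Viscosity and damping dissipate the free energy
\[
E=\int_\Omega\Big(\frac12\vr|\vu|^2+\frac a{m-1}\vr^m+\vr\Phi\Big)\dx+W[\vr],
\qquad W[\vr]=\frac12\int_\Omega\vr\,K*\vr\dx .
\]
One therefore expects the fluid to come to rest at a density which satisfies the balance of forces
\begin{equation}\label{bal}
a\nabla\bar\vr^{\,m}+\bar\vr\,\nabla K*\bar\vr+\bar\vr\,\nabla\Phi=0\quad\text{in }\D'(\Omega).
\end{equation}
This is the long-time theorem \cite[Theorem~2.3]{CWZ}. Its difficulty is that the energy bounds the pressure only in $L^1$, so that both concentrations and oscillations have to be excluded.

The usual route has two steps. Concentrations are excluded by a pressure estimate based on the Bogovskii operator or on $\nabla\Delta^{-1}$, see \cite{Lions,FP2}. Oscillations are excluded by a separate argument. In \cite{CWZ} this is Feireisl's compactness method \cite{F}, built on the effective viscous flux. For potential forces, Feireisl and Petzeltov\'a \cite{FP} use instead the div-curl lemma and monotonicity, and Song and Xiong \cite{SX} have recently used a second test function and Young measures. A different approach, due to Novotn\'y and Stra\v skraba \cite{NS}, compares $\vr$ with an auxiliary density defined through an elliptic problem. All these arguments rely on the $L^p$ theory of singular integrals.

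We replace both steps by one inequality. If $A_h$ is a suitable mollification at scale $h$, and $d(\tau)$ is the dissipation during $(\tau-1,\tau)$, then
\[
\int_{\tau-1}^{\tau}\!\int_\Omega\vr^{m+\theta}\dxdt\le
\int_{\tau-1}^{\tau}\!\int_\Omega(A_h\vr)^{m+\theta}\dxdt+Ch^\theta+C\sqrt{d(\tau)/h}
\]
for some $\theta>0$. Letting $\tau\to\infty$ and then $h\to0$ shows that no norm is lost in the weak limit, so the convergence is strong. The proof of the inequality uses the H\"older, Young, Jensen and Sobolev inequalities and Plancherel's identity. No weak limit of a nonlinear function of $\vr$ has to be introduced.

Several ingredients are borrowed. Testing with an inverse divergence of $b(\vr)$, and joining the inertial terms into a commutator, are ideas of Lions \cite{Lions}. Liu and Zhang \cite{LZ} use this commutator in a pressure estimate, with truncations like ours. We bound it by increments of $\vu$, as in DiPerna and Lions \cite{DL}. Our kernel is a truncation of the classical conic kernel for the divergence, a relative of Bogovskii's, see \cite{IMOT}. Comparing a density with its local averages underlies the compactness method of Bresch and Jabin \cite{BJ}, and a related test field appears for two-dimensional strong solutions in \cite{HP}. The passage from time averages to fixed times by means of the energy follows \cite{FP}. Our contribution is the inequality above and its elementary proof.

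Section~\ref{S2} states the theorem and says where it differs from the wording of \cite{CWZ}, including the pointwise assertions that we do not prove. Section~\ref{S3} proves the inequality, and Section~\ref{S4} deduces the theorem. These two sections use no result of \cite{CWZ}. Section~\ref{S5} checks that the theorem applies to the solutions constructed there; we do not reprove their existence.

\section{Main results: Long-Time Asymptotics}\label{S2}

The hypotheses on the potentials are those of \cite{CWZ}. Put $\theta_0=\min\{\frac23m-1,\frac14\}$.

\smallskip
\noindent{\bf (HC)} If $\Omega$ is bounded, $\Phi\in W^{1,\infty}(\Omega)$. If $\Omega=\R^3$, then $\Phi\in W^{1,\infty}_{loc}(\R^3)$, $|\nabla\Phi|\le C\Phi$ outside a ball, and $\Phi(x)/|x|^{1+\nu}\to\infty$ as $|x|\to\infty$ for some $\nu>0$.

\smallskip
\noindent{\bf (HI)} $K$ is even, $K\in L^{q_0}(\R^3)$ and $\nabla K\in L^q(\R^3)$, where
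\[
\max\Big\{1,\frac1{m-1}\Big\}<q_0<\infty,\qquad q>\max\Big\{1,\frac m{2(m-1)+\theta_0}\Big\}.
\]
For bounded $\Omega$ local integrability suffices, since $K$ may be cut off far away. As the condition on $q$ is strict, we can fix $\theta$ and $\gamma$ with
\begin{equation}\label{theta}
0<\theta<\theta_0,\qquad m/q\le2(m-1)+\theta,\qquad \gamma=m+\theta .
\end{equation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and $\vf=\vr\nabla K*\vr$.

\begin{Definition}\label{def}
A \emph{bounded free energy weak solution} is a pair $(\vr,\vu)$ attaining the initial data such that, for every $T>0$,
\begin{gather*}
0\le\vr\in L^\infty(0,T;L^1(\Omega))\cap C_{weak}([0,T];L^m(\Omega)),\\
\vr\vu\in C_{weak}([0,T];L^{\frac{2m}{m+1}}(\Omega)),\qquad \nabla\vu\in L^2((0,T)\times\Omega),
\end{gather*}
with $\vu\in L^2(0,T;W_0^{1,2}(\Omega))$ if $\Omega$ is bounded, and such that:
\begin{itemize}
\item[i)] For $b(z)=z$, and for each $b\in C^1([0,\infty))$ which is constant for large $z$,
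\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\quad\text{in }\D'((0,T)\times\R^3).
\end{equation}
\item[ii)] $\vf\in L^1((0,T)\times\Omega)$, and the momentum equation holds in $\D'((0,T)\times\Omega)$.
\item[iii)] For almost every $\tau>0$,
\[
E(\tau)+\int_0^\tau\!\!\int_\Omega\big(\mu|\nabla\vu|^2+(\lambda+\mu)|\Div\vu|^2+\vr|\vu|^2\big)\dxdt\le E(0).
\]
\end{itemize}
\end{Definition}

This is \cite[Definition~2.1]{CWZ}, with the continuity equation itself and the integrability of $\vf$ made explicit. The latter is automatic if $q\ge\frac m{2(m-1)}$, in particular if $m\ge2$. Values at a fixed time refer to the weakly continuous $\vr$ and $\vr\vu$, with $\vr|\vu|^2=|\vr\vu|^2/\vr$.

Let $\omega(\vr)$ be the set of strong $L^m$ limits of sequences $\vr(t_n)$ with $t_n\to\infty$. Let $\St$ be the set of nonnegative solutions of \eqref{bal} in $L^1\cap L^\gamma(\Omega)$ with mass $M_0$ and finite first moment. Finally, set $e(t)=E(t)-\int_\Omega\vr(t)\Phi\dx$.

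\begin{Theorem}\label{main}
Assume {\bf (HC)} and {\bf (HI)}, and let $(\vr,\vu)$ be any bounded free energy weak solution.
\begin{itemize}
\item[i)] As $\tau\to\infty$, $(\vr\vu)(\tau)\rightharpoonup0$ in $L^{\frac{2m}{m+1}}(\Omega)$ and
\[
\int_{\tau-1}^\tau\!\int_\Omega\big(|\nabla\vu|^2+\vr|\vu|^2\big)\dxdt\to0 .
\]
If $\Omega$ is bounded, also $\int_{\tau-1}^\tau\|\vu\|_6^2\dt\to0$.
\item[ii)] Every sequence $t_n\to\infty$ has a subsequence along which, for some $\bar\vr\in\St$,
\begin{align}
\vr(t_n+\cdot)&\to\bar\vr\quad\text{in }L^r((-1,0)\times\Omega),\ 1\le r\le m+\theta,\label{c1}\\
\vr(t_n)&\to\bar\vr\quad\text{in }L^r(\Omega),\ 1\le r<m,\text{ and weakly in }L^m(\Omega).\label{c2}
\end{align}
In particular, $\omega(\vr)\subset\St$.
\item[iii)] If $\int_\Omega x\vr(t)\dx\to c_0$, and $\bar\vr$ is the only element of $\St$ with first moment $c_0$, then the limits in {\rm ii)} hold along every sequence $t_n\to\infty$.
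\item[iv)] Suppose that, for some $L\ge0$,
\begin{equation}\label{HE}
e'\le L\quad\text{in }\D'(0,\infty).
\end{equation}
Then $\int_\Omega\vr(t)|\vu(t)|^2\dx\to0$ as $t\to\infty$, and in {\rm ii)} and {\rm iii)} we have $\vr(t_n)\to\bar\vr$ strongly in $L^m(\Omega)$.
\end{itemize}
\end{Theorem}

\begin{Proposition}\label{constr}
The solutions constructed in \cite[Theorems~2.1 and~2.2]{CWZ} satisfy Definition~\ref{def}. They satisfy \eqref{HE} if $\Omega$ is bounded, and also if $\Omega=\R^3$ and
\begin{equation}\label{growth}
|\nabla\Phi|\le C(1+|\Phi|)^\alpha,\qquad \alpha=\frac{5m-6}{6(m-1)}>\frac12 .
\end{equation}
\end{Proposition}

\begin{Remark}\label{compare}
The characterization of $\omega(\vr)$ is that of \cite[Theorem~2.3]{CWZ}, under the same hypotheses. The other assertions printed there need care in three places.
\begin{itemize}
\item[i)] The limits of $\|\nabla\vu(t)\|_2$ and $\|\vu(t)\|_6$ are written pointwise in $t$, but what is established is their decay in the mean \cite[Lemma~4.1]{CWZ}, as here. Read literally they fail, because $\vu$ can be changed in the vacuum on a null set of times. We do not prove that they hold as essential limits.

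\item[ii)] The decay of the kinetic energy and the $L^m$ convergence are also written pointwise. The argument in \cite[Section~4]{CWZ} gives convergence in the mean and, for $\vr$, in $C_{weak}$, which leaves room for brief concentrations. We prove the pointwise statements in every bounded domain and, under \eqref{growth}, in $\R^3$. This includes the quadratic confinement. For the remaining $\Phi$ on $\R^3$ we obtain these two limits only in the mean, together with \eqref{c2}.

\item[iii)] If $\vr_s$ is the only centered stationary density of mass $M_0$, the limit is said there to be a translate of $\vr_s$. Part iii) gives $\bar\vr=\vr_s(\cdot-c_0/M_0)$ when $c_0=0$, or when all elements of $\St$ are translates of $\vr_s$. Without such a proviso the assertion is false. Take $m=2$, $a=\frac12$, $K=0$, $M_0=1$ and $\Phi=\min\{|x-z|^2,|x+z|^2\}$ with $|z|=1$. A solution of \eqref{bal} is then continuous, and $\bar\vr+\Phi$ is locally constant on $\{\bar\vr>0\}$. Hence $\St$ consists of the functions
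\[
(c_+-|x-z|^2)_++(c_--|x+z|^2)_+
\]
of mass one. Only the one with two equal bumps is centered. A single bump is a stationary solution of \eqref{sys} and is not a translate of it.
\end{itemize}
\end{Remark}

\section{Proof of the density estimate}\label{S3}

\subsection{Energy bounds}
For $\tau\ge1$ put
\[
D(t)=\int_\Omega\big(|\nabla\vu|^2+\vr|\vu|^2\big)\dx,\qquad d(\tau)=\int_{\tau-1}^\tau D\dt,\qquad Q_\tau=(\tau-1,\tau)\times\Omega .
\]
The energy inequality gives $\vr\vu\in L^\infty(0,T;L^1)$, so the mass is conserved. By Young's inequality and interpolation between $L^1$ and $L^m$,
\begin{equation}\label{W}
|W[\vr]|\le C\|K\|_{q_0}\|\vr\|_m^{m/((m-1)q_0)} .
\end{equation}
The exponent is less than $m$, and $\Phi$ is bounded below. Hence the energy inequality and {\bf (HC)} yield
\begin{equation}\label{en}
\int_\Omega\big(\vr^m+\vr|\vu|^2+\vr|\nabla\Phi|+|x|^{1+\nu}\vr\big)(t)\dx\le C,\qquad \int_0^\infty D\dt\le C,
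\end{equation}
with any $\nu>0$ if $\Omega$ is bounded. By weak lower semicontinuity the first bound holds for every $t$. The second gives $d(\tau)\to0$.

Sobolev's inequality provides $\vc(t)\in\R^3$, equal to zero if $\Omega$ is bounded, with $\|\vu-\vc\|_6\le C\|\nabla\vu\|_2$. Since $M_0|\vc|\le\|\vr\vu\|_1+\|\vr\|_{6/5}\|\vu-\vc\|_6$,
\begin{equation}\label{sob}
\|\vu-\vc\|_6+|\vc|\le CD^{1/2}.
\end{equation}

For the nonlocal force, define $p\in[1,2)$ by $2/p=2-1/q$. For functions $g,\tilde g$ in a bounded subset of $L^1\cap L^m$,
\begin{equation}\label{force}
\|g\,\nabla K*\tilde g\|_1\le C\|g\|_p\|\tilde g\|_p,\qquad \|g\|_p^2\le C\int_{\R^3}\big(|g|+|g|^\gamma\big)\dx .
\end{equation}
The first bound is Young's inequality. If $p\le m$, the second follows from $\|g\|_p^2\le C\|g\|_p^p$. If $p>m$, interpolation gives $\|g\|_p^2\le\|g\|_m^{2-\kappa}\|g\|_\kappa^\kappa$ with $\kappa=2-m+m/q$, and $p<\kappa\le\gamma$ by \eqref{theta}.

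\subsection{The test function}
We choose finitely many smooth $\chi_j\ge0$ with $\sum_j\chi_j=1$ on $\Omega$, smooth probability densities $\eta^j$ supported in the unit ball, and $h_0\in(0,1]$. If $\Omega=\R^3$, we take $\chi_1=1$ and any $\eta^1$. If $\Omega$ is bounded, we take $\chi_j\in\D(\R^3)$ and require
\begin{equation}\label{cone}
\supp\chi_j\cap\big(\overline\Omega+s\supp\eta^j\big)\subset\Omega\qquad\text{for }0<s\le h_0 .
\end{equation}
This holds for a fine partition of unity and small $h_0$ if, for each patch meeting $\partial\Omega$, $\eta^j$ is concentrated near half the inner unit normal at a boundary point of the patch. Set
\[
\eta^j_s(y)=s^{-3}\eta^j(y/s),\qquad A_sg=\sum_j\chi_j\,(\eta^j_s*g).
\]
For $x\in\Omega$, $A_sg(x)$ is an average of $g$ with respect to a probability measure. Also $A_s\vr\le Cs^{-3}$. If $g\in L^r(\Omega)$ with $1\le r<\infty$, then $A_sg\to g$ in $L^r(\Omega)$ and almost everywhere as $s\to0$.

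For $0<\ep<h\le h_0$ define the smooth vector fields
\[
G^j(y)=\int_\ep^h\frac ys\,\eta^j_s(y)\ds .
\]
They are supported in $\{|y|\le h\}$ and satisfy, uniformly in $\ep$ and $h$,
\begin{equation}\label{G}
\Div G^j=\eta^j_\ep-\eta^j_h,\qquad |G^j|+|y||\nabla G^j|\le C|y|^{-2},\qquad (1+|\xi|)|\widehat{G^j}(\xi)|\le C .
\end{equation}
The identity follows from $\Div(y\,\eta^j_s/s)=-\partial_s\eta^j_s$. The pointwise bound holds because only $s\ge|y|$ contributes. The last bound follows from $|\widehat{G^j}(\xi)|\le C\int_0^1(1+s|\xi|)^{-2}\ds$.

For $N\ge1$ let
\begin{equation}\label{b}
b(z)=\int_0^z\theta(h+s)^{\theta-1}(1-s/N)_+\ds .
\end{equation}
This function is concave and admissible in \eqref{ren}, and
\[
0\le b-zb'\le b\le\min\{z^\theta,z/h\},\qquad\text{whence}\quad b^2\le z/h .
\]
As $N\to\infty$, it increases to $(h+z)^\theta-h^\theta\ge z^\theta-h^\theta$. Our test function is
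\[
\vw=\sum_j\chi_j\,\big(G^j*b(\vr)\big).
\]
If $\Omega$ is bounded, \eqref{cone} shows that $\vw(t)$ is supported in a compact subset of $\Omega$ independent of $t$.

\begin{Lemma}\label{test}
For almost every $t$, with $C$ independent of $t,\ep,h,N$,
\begin{gather}
\|\vw\|_\infty+\|\Div\vw-A_\ep b(\vr)+A_hb(\vr)\|_\infty\le Ch^\theta,\qquad \|\vw\|_{W^{1,2}}\le Ch^{-1/2},\label{w1}\\
\int_\Omega\vr|\vu|\,|\partial_t\vw+(\vu\cdot\nabla)\vw|\dx\le CD .\label{w2}
\end{gather}
\end{Lemma}

\begin{proof}
Fix $j$ and write $G=G^j$, $B=b(\vr)$ and $\vv=G*B$. By \eqref{G}, H\"older's inequality and Plancherel's identity,
\[
\|\vv\|_\infty\le\|G\|_{1/(1-\theta)}M_0^\theta\le Ch^{1-3\theta}\le Ch^\theta,\qquad
\|\vv\|_{W^{1,2}}\le C\|B\|_2\le Ch^{-1/2}.
\]
Together with the identity in \eqref{G}, this gives \eqref{w1}.

Convolving \eqref{ren} with $G$, we find
\begin{equation}\label{comm}
\begin{split}
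\big(\partial_t\vv+(\vu\cdot\nabla)\vv\big)(x)
&=\int_{\R^3}\big[(\vu(x)-\vu(x-y))\cdot\nabla\big]G(y)\,B(x-y)\dy\\
&\quad+G*\big[(B-\vr b'(\vr))\Div\vu\big](x).
\end{split}
\end{equation}
Let
\[
k=\min\{m,2\},\qquad \frac1\sigma=\frac56-\frac1k,\qquad \frac1r=\frac1\sigma-\frac\theta k,\qquad \frac1\ell=\frac12+\frac1r .
\]
Since $0<\theta<\frac23k-1$, we have $3<r<6$ and $1<\ell<\frac32$. Interpolation between $L^2$ and $L^6$ gives $\|\vu-\vu(\cdot-y)\|_r\le C|y|^{3/r-1/2}\|\nabla\vu\|_2$, with a positive power of $|y|$. We apply the Minkowski and H\"older inequalities to the first term of \eqref{comm}, and Young's inequality to the second:
\[
\|\partial_t\vv+(\vu\cdot\nabla)\vv\|_\sigma\le
C\Big(\int_{|y|\le1}|y|^{\frac3r-\frac12-3}\dy+\|G\|_\ell\Big)\|B\|_{k/\theta}\|\nabla\vu\|_2\le CD^{1/2}.
\]
Here we used $\|B\|_{k/\theta}\le\|\vr\|_k^\theta\le C$. The conjugate exponent satisfies $1/\sigma'=1/k+1/6$, so \eqref{sob} gives
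\[
\|\vr\vu\|_{\sigma'}\le\|\vr\|_k\|\vu-\vc\|_6+|\vc|\,\|\vr\|_{\sigma'}\le CD^{1/2}.
\]
This proves \eqref{w2}, because the terms $(\vu\cdot\nabla\chi_j)\vv$ contribute at most $C\int_\Omega\vr|\vu|^2\dx$.
\end{proof}

\subsection{Comparison of the density with its averages}

\begin{Proposition}\label{key}
There is $C$ such that, for all $\tau\ge1$ and $0<h\le h_0$, we have $\int_{Q_\tau}\vr^\gamma\dxdt\le C$ and
\begin{equation}\label{keyineq}
\int_{Q_\tau}\vr^\gamma\dxdt\le\int_{Q_\tau}(A_h\vr)^\gamma\dxdt+Ch^\theta+C\sqrt{d(\tau)/h}.
\end{equation}
\end{Proposition}

\begin{proof}
Write $P=a\vr^m$. Let $\psi\in\D(\tau-1,\tau)$ satisfy $0\le\psi\le1$ and $\int|\psi'|\dt\le2$. For fixed $\ep$ and $N$, the field $\vw$ is bounded together with its space derivatives, and $\partial_t\vw\in L^2_tL^\infty_x$ by \eqref{ren} and \eqref{sob}. So we may test the momentum equation with $\psi\vw$, by mollifying in time and cutting off at spatial infinity. The cut-off is removed using \eqref{en}, \eqref{w1} and $\vf\in L^1(Q_\tau)$. We obtain
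\begin{align*}
\int_{Q_\tau}\psi P\Div\vw\dxdt
&=\int_{Q_\tau}\big[\psi(\vf+\vr\nabla\Phi+\vr\vu)-\psi'\vr\vu\big]\cdot\vw\dxdt\\
&\quad+\int_{Q_\tau}\psi\big[\mu\nabla\vu:\nabla\vw+(\lambda+\mu)\Div\vu\Div\vw\big]\dxdt\\
&\quad-\int_{Q_\tau}\psi\,\vr\vu\cdot\big(\partial_t\vw+(\vu\cdot\nabla)\vw\big)\dxdt .
\end{align*}
By Lemma~\ref{test} and \eqref{en}, the three terms on the right are at most $Ch^\theta(1+\|\vf\|_{L^1(Q_\tau)})$, $C\sqrt{d(\tau)/h}$ and $Cd(\tau)\le C\sqrt{d(\tau)/h}$. On the left, \eqref{w1} and Jensen's inequality give
\[
\Div\vw\ge A_\ep b(\vr)-(A_h\vr)^\theta-Ch^\theta\quad\text{in }\Omega .
\]
Let $\psi\uparrow1$, then $\ep\to0$, then $N\to\infty$. By Fatou's lemma,
\begin{equation}\label{pre}
\int_{Q_\tau}P\vr^\theta\dxdt\le\int_{Q_\tau}P(A_h\vr)^\theta\dxdt
+Ch^\theta\big(1+\|\vf\|_{L^1(Q_\tau)}\big)+C\sqrt{d(\tau)/h}.
\end{equation}
The right-hand side is finite because $A_h\vr\le Ch^{-3}$. Thus $X=\int_{Q_\tau}\vr^\gamma\dxdt$ is finite. By \eqref{force}, $\|\vf\|_{L^1(Q_\tau)}\le C(1+X)$, so \eqref{pre} gives $X\le C_h+Ch^\theta X$. One small value of $h$ now bounds $X$, and hence $\|\vf\|_{L^1(Q_\tau)}$, independently of $\tau$. Finally, for any $h$, insert $\vr^m(A_h\vr)^\theta\le\frac m\gamma\vr^\gamma+\frac\theta\gamma(A_h\vr)^\gamma$ into \eqref{pre} to get \eqref{keyineq}.
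\end{proof}

\section{Long time asymptotics}\label{S4}

We prove Theorem~\ref{main}. The integral limits in i) follow from $d(\tau)\to0$ and \eqref{sob}. Given $t_n\to\infty$, put
\[
Q=(-1,0)\times\Omega,\qquad \vr_n(t)=\vr(t_n+t),\qquad d_n=d(t_n).
\]
Pass to a subsequence with $\vr(t_n)\rightharpoonup\bar\vr$ in $L^m(\Omega)$. By the moment bound in \eqref{en}, $\bar\vr$ has mass $M_0$, and the first moments of $\vr(t_n)$ converge to that of $\bar\vr$.

\subsection{Strong convergence}
For $\phi\in\D(\R^3)$ and $t\in[-1,0]$, the continuity equation gives
\[
\Big|\int_\Omega\big(\vr_n(t)-\vr(t_n)\big)\phi\dx\Big|\le\|\nabla\phi\|_\infty\sqrt{M_0d_n}\to0 .
\]
So $\vr_n(t)\rightharpoonup\bar\vr$ in $L^m(\Omega)$ for each $t$. By Proposition~\ref{key}, it follows that $\bar\vr\in L^\gamma(\Omega)$ and $\vr_n\rightharpoonup\bar\vr$ in $L^\gamma(Q)$.

For fixed $h$, the functions $A_h\vr_n$ converge pointwise to $A_h\bar\vr$. They are uniformly bounded and have uniformly small tails in $L^1$, so they converge in $L^\gamma(Q)$. Therefore \eqref{keyineq} yields
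\[
\limsup_{n\to\infty}\int_Q\vr_n^\gamma\dxdt\le\int_\Omega(A_h\bar\vr)^\gamma\dx+Ch^\theta
\ \xrightarrow[h\to0]{}\ \int_\Omega\bar\vr^{\,\gamma}\dx .
\]
In the uniformly convex space $L^\gamma(Q)$, weak convergence without loss of norm is strong convergence. The moment bound then gives convergence in $L^1(Q)$, and \eqref{c1} follows.

\subsection{Balance of forces}
By \eqref{c1} and \eqref{force}, $\vr_n^m\to\bar\vr^{\,m}$ and $\vr_n\nabla K*\vr_n\to\bar\vr\,\nabla K*\bar\vr$ in $L^1(Q)$. Test the shifted momentum equation with $\psi(t)\varphi(x)$, where $\varphi\in\D(\Omega;\R^3)$, $\psi\in C^1([-1,0])$ and $\psi(-1)=0$. All space-time integrals containing $\vu$ are $O(\sqrt{d_n})$, so
\[
\psi(0)\int_\Omega(\vr\vu)(t_n)\cdot\varphi\dx\to
\int_{-1}^0\psi\dt\int_\Omega\big(a\bar\vr^{\,m}\Div\varphi-\bar\vr\,(\nabla K*\bar\vr+\nabla\Phi)\cdot\varphi\big)\dx .
\]
Taking $\psi(0)=0$ and $\int\psi\dt=1$ gives \eqref{bal}, so $\bar\vr\in\St$. In particular $\omega(\vr)\subset\St$. Taking then $\psi(0)=1$ gives $(\vr\vu)(t_n)\rightharpoonup0$, since the momentum is bounded in $L^{\frac{2m}{m+1}}$. As the original sequence was arbitrary, i) is proved.

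\subsection{Convergence at fixed times}
Use \eqref{ren} with the functions \eqref{b}, with $\frac12$ in place of $\theta$, and let $N\to\infty$ and $h\to0$. For $0\le\phi\in\D(\R^3)$ this gives $|\frac{\rm d}{{\rm d}t}\int\sqrt\vr\,\phi\dx|\le C_\phi D^{1/2}$ in distributions. Hence, for almost every $t\in(-1,0)$,
\[
\int_\Omega\sqrt{\vr_n(t)}\,\phi\dx\ge\int_Q\sqrt{\vr_n}\,\phi\dxdt-C_\phi\sqrt{d_n}.
\]
The left-hand side is concave in the density, hence weakly upper semicontinuous, so the inequality also holds at $t=0$. By \eqref{c1}, $\liminf_n\int\sqrt{\vr(t_n)}\,\phi\dx\ge\int\sqrt{\bar\vr}\,\phi\dx$. By density in $L^2$ we may take $\phi=\sqrt{\bar\vr}$, and then
\[
\big\|\sqrt{\vr(t_n)}-\sqrt{\bar\vr}\big\|_2^2=2M_0-2\int_\Omega\sqrt{\vr(t_n)\bar\vr}\dx\to0 .
\]
Thus $\vr(t_n)\to\bar\vr$ in $L^1$, and \eqref{c2} follows by interpolation. This proves ii). Under the assumptions of iii) every such limit has first moment $c_0$, so all limits coincide and iii) follows.

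It remains to prove iv). The functional $W$ is weakly continuous on densities of mass $M_0$ obeying \eqref{en}. This is clear for $K\in C_c(\R^3)$, and follows in general from \eqref{W} by density. Hence $e$ is lower semicontinuous, and \eqref{HE} gives
\[
e(t_n)\le e(t_n+t)+L|t|\qquad\text{for almost every }t\in(-1,0).
\]
By i) and \eqref{c1}, $e(t_n+\cdot)$ converges in $L^1(-1,0)$ to the constant $\frac a{m-1}\|\bar\vr\|_m^m+W[\bar\vr]$. Average over $(-s,0)$, let $n\to\infty$ and then $s\to0$. Since $W[\vr(t_n)]\to W[\bar\vr]$,
\[
\limsup_{n\to\infty}\int_\Omega\Big(\frac12\vr|\vu|^2+\frac a{m-1}\vr^m\Big)(t_n)\dx\le\frac a{m-1}\|\bar\vr\|_m^m .
\]
But $\liminf_n\|\vr(t_n)\|_m\ge\|\bar\vr\|_m$. So the kinetic energy tends to zero and the $L^m$ norms converge, which makes the convergence in $L^m$ strong. \qed

\section{Application -- Solutions obtained by approximation}\label{S5}

We finally prove Proposition~\ref{constr}. The solutions of \cite[Section~3]{CWZ} come from the scheme of \cite{FNP}. It has an artificial viscosity and the pressure $P=a\vr^m+\delta\vr^\beta$ with $\beta>\max\{4,m\}$, and it is posed on balls $B_R$ if $\Omega=\R^3$. One removes the viscosity, lets $R\to\infty$, and lets $\delta\to0$. In each limit the energy stays bounded, the densities converge almost everywhere, and $\vr\vu\otimes\vu$ converges in distributions. Only the integrability of $\vf$ and \eqref{HE} have to be checked.

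\subsection{Integrability of the force}
Consider the approximations after the viscosity has been removed. For them $\vf$ is integrable, because $\vr\in L^\infty_tL^\beta_x$. The proof of \eqref{pre} used only that $P\ge0$ is bounded in $L^\infty_tL^1_x$, so it applies to them. Its constants do not depend on $R\ge1$ if we use the cut-offs $\chi_j(x/R)$ of the unit ball. The absorption argument after \eqref{pre} gives, uniformly in $R$ and $\delta$,
\begin{equation}\label{unif}
\int_0^T\!\!\int_{\R^3}\big(\vr^{m+\theta}+\delta\vr^{\beta+\theta}\big)\dxdt\le C_T .
\end{equation}
By Fatou's lemma the final density lies in $L^\gamma((0,T)\times\Omega)$, and $\vf$ is integrable by \eqref{force}.

\subsection{The one-sided energy bound}
With artificial viscosity, the energy inequality holds in $\D'(0,T)$, with the work $-\int\vr\vu\cdot(\nabla K*\vr+\nabla\Phi)\dx$ on the right \cite[Proposition~3.1]{CWZ}. It survives the first limit, in which the densities converge strongly in $L^\beta$. In that limit $\int\vr\vu\cdot\nabla K*\vr\dx=\frac{\rm d}{{\rm d}t}W[\vr]$, by the continuity equation and mollification of $K$. Therefore
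\[
\frac{\rm d}{{\rm d}t}\Big(e+\frac\delta{\beta-1}\|\vr\|_\beta^\beta\Big)
\le\|\vr\nabla\Phi\|_{6/5}\|\vu\|_6-\mu\|\nabla\vu\|_2^2\le C\|\vr\nabla\Phi\|_{6/5}^2 .
\]
Condition \eqref{growth} is automatic for bounded $\Omega$. Since $\frac56=\alpha+\frac{1-\alpha}m$, it gives
\[
\|\vr\nabla\Phi\|_{6/5}\le C\|\vr(1+|\Phi|)\|_1^\alpha\|\vr\|_m^{1-\alpha}.
\]
So the derivative above is at most a constant $L$ determined by the bounds on mass and energy.

In the two remaining limits no energy must be lost at infinity; compare \cite{DF}. By \eqref{unif} and the moment bound, the internal and interaction energies converge in $L^1(0,T)$, and $\delta\|\vr\|_\beta^\beta\to0$ there as $\delta\to0$. The kinetic energy converges in $\D'(0,T)$, because its part outside a large compact set $U\subset\Omega$ is at most $C\|\vr\|_{L^{3/2}(\Omega\setminus U)}\|\nabla\vu\|_2^2$, which is uniformly small in $L^1(0,T)$. Hence $e'\le L$ in $\D'(0,T)$.

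The global solution is obtained by joining such pieces, and $e$ cannot jump upwards at a junction $T_0$. Indeed, $e(T_0)\le\liminf_{t\uparrow T_0}e(t)$ by lower semicontinuity. The energy inequality of the next piece and the lower semicontinuity of $\int_\Omega\vr\Phi\dx$ give $\operatorname{ess\,lim\,sup}_{t\downarrow T_0}e(t)\le e(T_0)$. This proves \eqref{HE}. \qed

\begin{thebibliography}{99}

\bibitem{BJ} D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{CWZ} J. A. Carrillo, A. Wr\'oblewska-Kami\'nska, E. Zatorska, On long-time asymptotics for viscous hydrodynamic models of collective behavior with damping and nonlocal interactions, arXiv:1709.09290.

\bibitem{DF} F. Dell'Oro, E. Feireisl, On the energy inequality for weak solutions to the Navier--Stokes equations of compressible fluids on unbounded domains, \emph{Nonlinear Anal.} 128 (2015), 136--148.

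\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{F} E. Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{FP} E. Feireisl, H. Petzeltov\'a, Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow, \emph{Arch. Ration. Mech. Anal.} 150 (1999), 77--96.

\bibitem{FP2} E. Feireisl, H. Petzeltov\'a, On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow, \emph{Comm. Partial Differential Equations} 25 (2000), 755--767.

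\bibitem{HP} J. Han, Y. Peng, Global strong solutions and large-time behavior for the two-dimensional Navier--Stokes--Poisson system with general bulk viscosity, arXiv:2611.22860.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh, Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

\bibitem{NS} A. Novotn\'y, I. Stra\v skraba, Stabilization of weak solutions to compressible Navier--Stokes equations, \emph{J. Math. Kyoto Univ.} 40 (2000), 217--245.

\bibitem{SX} X. Song, C. Xiong, Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces, arXiv:2610.35320.

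\end{thebibliography}

\end{document}
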